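\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Corollary}[equation]{Corollary}
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{Proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[equation]{Definition}
\newtheorem{Algorithm}[equation]{Algorithm}
\newtheorem{Example}[equation]{Example}
\theoremstyle{remark}
\newtheorem{Remark}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand{\W}{\mathcal{W}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\newcommand{\bu}{{\bullet}}
\newcommand{\ci}{{\circ}}

\begin{document}

\title{Quantum Products of Schubert Classes\\ and Chains of Signed Matchings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

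\begin{abstract}
The three-point Gromov--Witten invariants of a complete flag variety are nonnegative integers for which no general combinatorial rule is known. We give such a rule when two of the three Schubert classes are indexed by inverse Grassmannian permutations. The third class and the degree are arbitrary. The quantum product is a multiplicity-free sum of $\W$-sets of clans, with one clan for each noncrossing matching of a certain kind. The rule comes from a formula, valid equivariantly and in every Lie type, for the quantum product of two classes attached to minuscule coweights. In particular, each $q$-coefficient in the quantum product of two $321$-avoiding Schubert classes is either zero or a single explicit classical product.
\end{abstract}

\section{Introduction}\label{sec:intro}

Let $G$ be a complex simple algebraic group with Borel subgroup $B$ and Weyl group $W$. The quantum cohomology ring of $G/B$ has a basis of Schubert classes $\sigma_w$, $w\in W$, and its multiplication has the form
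\[
\sigma_u\star\sigma_v=\sum_{w,d}N_{u,v}^{w,d}\,q^d\,\sigma_w .
\]
The coefficient $N_{u,v}^{w,d}$ counts rational curves of degree $d$ meeting three Schubert varieties in general position. For $d=0$ it is a structure constant of ordinary cohomology. Finding a positive combinatorial rule for these numbers has been a central problem since the work of Fomin, Gelfand and Postnikov \cite{FGP}. A closely related problem is to express them as classical structure constants, as Buch, Kresch and Tamvakis did for Grassmannians \cite{BKT}.

In this paper, we treat three classes of pairs $(u,v)$, always with $w$ and $d$ arbitrary:
\begin{enumerate}
\item Pairs of inverse Grassmannian permutations in $S_n$. For these we solve the first problem: Theorem \ref{thm:rule} is a positive rule for all $N_{u,v}^{w,d}$.
\item Pairs of $321$-avoiding permutations in $S_n$. For these we solve the second problem by a closed formula, Theorem \ref{thm:321}. It also yields a positive rule for any two Grassmannian permutations, whether or not their descents agree.
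\item The analogues of the preceding pairs in any Lie type, attached to two minuscule coweights. Theorem \ref{thm:main} solves the second problem for these, equivariantly and uniformly in the type.
\end{enumerate}
Both problems remain open for arbitrary $u$ and $v$. For general pairs in the second and third classes, our result is a reduction to classical products and not by itself a positive rule.

Our main tool is the weak order on clans, together with the $\W$-sets that record its chains. Brion \cite{Brion} showed that $\W$-sets give the Schubert expansions of the orbit closures of a spherical subgroup in $G/B$. Can, Joyce and Wyser \cite{CJW} determined the $\W$-sets of all clans. They draw a clan as a signed matching and argue by induction along covering relations, among them the moves that shorten a strand and that replace a strand of length one by two opposite signs. We run this induction on a pair of Schubert classes together with a degree. The degree then marks some of the strands, and the unmarked matching determines the corresponding term of the quantum product.

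Positive rules for the quantum cohomology of complete flags are known in few cases. There are the Monk and Pieri rules \cite{FGP,Postnikov} and a rule for multiplying by a hook \cite{MPP}. There is also the Grassmannian case, obtained from \cite{BKT} and the two-step puzzle rule \cite{BKPT}. The reduction of \cite{BKT} was extended to all cominuscule spaces in \cite{CMP}. Leung and Li \cite{LL} found relations among the $N_{u,v}^{w,d}$ along each simple root, and used them to identify the type $A$ invariants having one Grassmannian factor with classical structure constants. Their relations, made equivariant by Huang and Li \cite{HL}, are our only quantum input. We know of no earlier rule in which both factors may have arbitrarily many descents.

In degree zero, Theorem \ref{thm:rule} is known. Wyser \cite{Wyser} related certain products of inverse Grassmannian classes to clans, and Pechenik and Weigandt \cite{PW} handled all such products by a stabilization argument, which we also use. Chen, Fan, Xiong and Yao \cite{CFXY} recently gave the equivariant version. The new content here concerns the degrees $d\neq0$.

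The paper proceeds as follows. After fixing notation, we state the rule for inverse Grassmannian permutations in Section \ref{sec:rule}. The formula for general Lie type is proved in Section \ref{sec:minuscule} and translated into the language of matchings in Section \ref{sec:321}. In Section \ref{sec:clans} we combine it with the $\W$-sets of clans to prove the rule.

\section{Quantum product combinatorics}

\subsection{Preliminaries}\label{sec:prelim}

Fix a maximal torus $T\subset B$. Let $Q^\vee$ be the coroot lattice, and let $\rho$ be the weight with $\pair{\rho}{\alpha^\vee}=1$ for all simple roots $\alpha$. We write $d\geq0$ if $d\in Q^\vee$ is a nonnegative combination of simple coroots.

Unless we say otherwise, cohomology is $T$-equivariant. Thus $H=H_T^*(G/B)$ is free over $H_T^*(\mathrm{pt})$ on the classes $\sigma_w$, where $\sigma_w$ has codimension $\ell(w)$. Setting the equivariant parameters to zero gives the nonequivariant form of any identity. For $a,b\in H$, define $a\star_d b\in H$ by
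\[
a\star b=\sum_d q^d\,(a\star_d b).
\]
Then $a\star_0b$ is the classical product $ab$, and $a\star_db=0$ unless $d\geq 0$.

Let $\alpha$ be a simple root and $s=s_\alpha$. Put $\sgn(w)=1$ if $\ell(ws)<\ell(w)$, and $\sgn(w)=0$ otherwise. The divided difference $\partial=\partial_\alpha$ is the $H_T^*(\mathrm{pt})$-linear map with $\partial\sigma_w=\sigma_{ws}$ if $\sgn(w)=1$, and $\partial\sigma_w=0$ otherwise. The following theorem is \cite[Theorem 1.1]{LL}, and its equivariant form is proved in \cite{HL}.

\begin{Theorem}[Leung--Li, Huang--Li]\label{thm:LL}
Let $u,v,w\in W$ and $d\in Q^\vee$.
\begin{enumerate}
\item We have $N_{u,v}^{w,d}=0$ unless $\sgn(w)+\pair{\alpha}{d}\leq\sgn(u)+\sgn(v)$.
\item If $\sgn(w)+\pair{\alpha}{d}=\sgn(u)+\sgn(v)=2$, then
\[
N_{u,v}^{w,d}=N_{us,vs}^{w,d-\alpha^\vee}=
\begin{cases}
N_{u,vs}^{ws,d-\alpha^\vee}&\text{if }\sgn(w)=0,\\
N_{u,vs}^{ws,d}&\text{if }\sgn(w)=1.
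\end{cases}
\]
\end{enumerate}
\end{Theorem}

We use it in the following linear form.

\begin{Lemma}\label{lem:ops}
Let $a,b\in H$ and $k=\pair{\alpha}{d}$.
\begin{enumerate}
\item If $k=0$ and $\partial b=0$, then $\partial(a\star_db)=(\partial a)\star_d b$.
\item If $k=1$ and $\partial b=0$, then $a\star_db=\partial\big((\partial a)\star_{d-\alpha^\vee}b\big)$.
\item If $k=2$, then $a\star_db=(\partial a)\star_{d-\alpha^\vee}(\partial b)$.
\item If $k\geq3$, then $a\star_db=0$.
\end{enumerate}
\end{Lemma}

\begin{proof}
The kernel of $\partial$ is spanned by Schubert classes, so we may take $a=\sigma_u$ and $b=\sigma_v$. Part (4) is immediate from Theorem \ref{thm:LL}(1). The same vanishing shows that both sides of (1) and (2) are zero unless $\sgn(u)=1$, and that both sides of (3) are zero unless $\sgn(u)=\sgn(v)=1$.

In the remaining cases, it shows that both sides involve only classes $\sigma_w$ with $\sgn(w)=0$. Fix such a $w$. Parts (1), (2) and (3) now assert, respectively, that
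\[
N_{u,v}^{ws,d}=N_{us,v}^{w,d},\qquad
N_{u,v}^{w,d}=N_{us,v}^{ws,d-\alpha^\vee},\qquad
N_{u,v}^{w,d}=N_{us,vs}^{w,d-\alpha^\vee}.
\]
These follow by applying Theorem \ref{thm:LL}(2) to $(u,vs,w,d+\alpha^\vee)$, $(u,vs,ws,d)$ and $(u,v,w,d)$, respectively.
\end{proof}

In type $A$, the variety $G/B$ is the variety $Fl_n$ of complete flags in $\mathbb{C}^n$, and $W=S_n$. We write permutations in one-line notation. Nonequivariantly, $\sigma_w$ is represented by the Schubert polynomial $\mathfrak{S}_w$. Roots and coroots are the vectors $e_a-e_b$, and for $a<b$ we have $q^{e_a-e_b}=q_aq_{a+1}\cdots q_{b-1}$.

\subsection{Inverse Grassmannian Permutations}\label{sec:rule}

Let $\mu\in\{0,1\}^n$ have $p$ ones, where $0<p<n$. Define $x_\mu\in S_n$ by writing $1,\dots,p$ from left to right in the positions of the ones, and $p+1,\dots,n$ from left to right in the positions of the zeros. The permutations $x_\mu$ are the \emph{inverse Grassmannian} permutations, that is, those whose inverses have at most one descent.

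Let $\nu$ be a second such vector, whose number of ones may differ from $p$. We encode the pair as a word $t=t(\mu,\nu)$ with letters
\[
t_i=\bu,\ \ci,\ +,\ -\qquad\text{according as}\qquad(\mu_i,\nu_i)=(1,1),\ (0,0),\ (1,0),\ (0,1).
\]
The letters $+$ and $-$ are called signs. A \emph{strand} is a pair of positions $\{a<b\}$, and a position $c$ lies \emph{under} it if $a<c<b$. Given a set of strands, a letter $\bu$ or $\ci$ is \emph{free} if its position is not an endpoint of a strand.

\begin{Definition}\label{def:diagram}
A \emph{diagram} for $t$ is a set $M$ of pairwise disjoint strands such that
\begin{enumerate}
\item each strand joins a $\bu$ and a $\ci$, in either order, and no two strands cross;
\item no free letter lies under a strand;
\item every free $\ci$ is to the left of every free $\bu$.
\end{enumerate}
The diagram is \emph{pure} if its free letters are all equal. A strand is \emph{backward} if its left endpoint is the $\ci$. The \emph{degree} $d(M)$ is the sum of $e_a-e_b$ over the backward strands $\{a<b\}$.
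\end{Definition}

The next procedure is the algorithm of \cite{CJW} for clans, written for inverse permutations and preceded by a step for the free letters.

\begin{Algorithm}\label{alg}
Let $M$ be a pure diagram with $m$ free letters. We construct $z\in S_n$ by assigning values to positions. A position is deleted as soon as it has a value.

First assign values to the free letters, increasing from left to right. Use $1,\dots,m$ if they are $\bu$'s, and $n-m+1,\dots,n$ if they are $\ci$'s. Then repeat the following step, in which $i$ and $j$ denote the smallest and largest unused values. Choose either
\begin{enumerate}
\item a remaining strand $\{a<b\}$ that lies under no other remaining strand, and set $z(a)=i$, $z(b)=j$; or
\item opposite signs in positions $a<b$ that have no remaining position between them and lie under no remaining strand, and set $z(a)=j$, $z(b)=i$.
\end{enumerate}
Stop when only equal signs remain, and give them the unused values in increasing order. We write $\A(M)$ for the set of permutations $z$ that can be obtained in this way.
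\end{Algorithm}

Here is our first main result. Its proof is completed in Section \ref{sec:clans}.

\begin{Theorem}\label{thm:rule}
In the nonequivariant quantum cohomology ring of $Fl_n$,
\[
\sigma_{x_\mu}\star\sigma_{x_\nu}=\sum_{M}\;q^{d(M)}\sum_{z\in\A(M)}\sigma_z,
\]
where $M$ runs over the pure diagrams for $t(\mu,\nu)$. Distinct diagrams have distinct degrees. In particular, every invariant $N_{x_\mu,x_\nu}^{w,d}$ is $0$ or $1$.
\end{Theorem}

\begin{Remark}
Algorithm \ref{alg} ignores the direction of the strands, which affects only the power of $q$. The algorithm never gets stuck, so every pure diagram contributes. Many degrees can occur. For the alternating word $\ci\bu\ci\bu\cdots\ci\bu$ of length $2m$, both factors have $m$ descents, and every noncrossing perfect matching is a pure diagram. The number of degrees in the product is then the $m$th Catalan number.
\end{Remark}

\begin{Example}
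The word $\ci\,{-}\,\bu$ has the single pure diagram $\{13\}$. The word $\ci\bu\ci\bu$ has the pure diagrams $\{12,34\}$ and $\{14,23\}$. The word $\ci\bu{+}\ci{-}$ has the pure diagrams $\{24\}$ and $\{12\}$. Accordingly, in $Fl_3$, $Fl_4$ and $Fl_5$,
\begin{align*}
\sigma_{231}\star\sigma_{312}&=q_1q_2,\\
\sigma_{3142}\star\sigma_{3142}&=q_1q_3(\sigma_{1423}+\sigma_{2314})+q_1q_2q_3,\\
\sigma_{31245}\star\sigma_{31452}&=\sigma_{51342}+q_1(\sigma_{14352}+\sigma_{23451}).
\end{align*}
\end{Example}

\subsection{Minuscule Families}\label{sec:minuscule}

In this subsection $G$ has arbitrary type. A coweight $\mu$ is \emph{minuscule} if $\pair{\beta}{\mu}\in\{-1,0,1\}$ for every root $\beta$. We recall that a minuscule coweight has minimal norm in its coset modulo $Q^\vee$, for any $W$-invariant inner product. Let $\OO$ and $\OO'$ be two $W$-orbits of minuscule coweights.

\begin{Definition}
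A \emph{minuscule family} on $\OO$ is a collection $(a_\mu)_{\mu\in\OO}$ of elements of $H$ such that, for every simple root $\alpha$,
\[
\partial_\alpha a_\mu=\begin{cases}a_{s_\alpha\mu}&\text{if }\pair{\alpha}{\mu}=-1,\\0&\text{otherwise.}\end{cases}
\]
\end{Definition}

Let $\omega$ be the dominant element of $\OO$. For $\mu\in\OO$, let $x_\mu$ be the shortest element of $W$ with $x_\mu^{-1}\omega=\mu$. In type $A$ this agrees with our earlier notation. For $\eta,\mu\in\OO$, write $\eta\preceq\mu$ if $\ell(x_\eta^{-1}x_\mu)=\ell(x_\mu)-\ell(x_\eta)$, and put
\[
\sigma_{\eta,\mu}=\begin{cases}\sigma_{x_\eta^{-1}x_\mu}&\text{if }\eta\preceq\mu,\\0&\text{otherwise.}\end{cases}
\]
In particular, $\sigma_{\omega,\mu}=\sigma_{x_\mu}$.

\begin{Lemma}\label{lem:family}
For each $\eta\in\OO$, the classes $\sigma_{\eta,\mu}$ form a minuscule family.
\end{Lemma}

\begin{proof}
Let $s=s_\alpha$ and $u=x_\eta^{-1}x_\mu$. By the standard properties of minimal coset representatives, $x_\mu s$ is shorter than $x_\mu$ exactly when $\pair{\alpha}{\mu}=-1$, and then $x_\mu s=x_{s\mu}$.

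Suppose that $\eta\preceq\mu$ and $\ell(us)<\ell(u)$. Then $x_\mu s=x_\eta\cdot us$ is shorter than $x_\mu$. Hence $\pair{\alpha}{\mu}=-1$ and $\eta\preceq s\mu$. Conversely, suppose that $\pair{\alpha}{\mu}=-1$ and $\eta\preceq s\mu$. Then lengths add in the product $x_\mu=x_\eta\cdot us\cdot s$, so $\eta\preceq\mu$ and $\ell(us)<\ell(u)$. These two statements give the required formula for $\partial\sigma_{\eta,\mu}$.
\end{proof}

We next attach a set of roots to a pair of coweights. These roots play the part of strands, and the two recursive cases below correspond to shortening a strand and to replacing a strand by opposite signs. Fix an ordering of the simple roots.

\begin{Definition}\label{def:S}
For $(\mu,\nu)\in\OO\times\OO'$, define a set of roots $S(\mu,\nu)$ as follows. If $\mu+\nu$ is antidominant, then $S(\mu,\nu)=\varnothing$. Otherwise let $\alpha$ be the first simple root with $\pair{\alpha}{\mu+\nu}>0$, put $s=s_\alpha$, and set
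\[
S(\mu,\nu)=\begin{cases}
s\,S(s\mu,s\nu)&\text{if }\pair{\alpha}{\mu+\nu}=1,\\
\{\alpha\}\cup S(s\mu,\nu)&\text{if }\pair{\alpha}{\mu+\nu}=2.
\end{cases}
\]
Let $D(\mu,\nu)$ be the set of all sums $\sum_{\beta\in R}\beta^\vee$ with $R\subseteq S(\mu,\nu)$. If $(\mu,\nu)\notin\OO\times\OO'$, put $D(\mu,\nu)=\varnothing$.
\end{Definition}

Each step replaces $\mu+\nu$ by $\mu+\nu-\alpha^\vee$, so the recursion terminates.

\begin{Lemma}\label{lem:S}
Every $\beta\in S(\mu,\nu)$ is a positive root with $\pair{\beta}{\mu}=\pair{\beta}{\nu}=1$. In the second recursive case, $\alpha$ is orthogonal to every root of $S(s\mu,\nu)$.
\end{Lemma}

\begin{proof}
We use induction along the recursion. In the first case, $\pair{\alpha}{s\mu+s\nu}=-1$, so $\alpha\notin S(s\mu,s\nu)$. Thus $s$ sends the roots of this set to positive roots, and the claim follows.

In the second case, $\pair{\alpha}{s\mu}=-1$ and $\pair{\alpha}{\nu}=1$. Let $\beta\in S(s\mu,\nu)$, so that $\beta\neq\pm\alpha$. If $(\alpha,\beta)>0$, then $\beta-\alpha$ is a root with $\pair{\beta-\alpha}{s\mu}=2$. If $(\alpha,\beta)<0$, then $\beta+\alpha$ is a root with $\pair{\beta+\alpha}{\nu}=2$. Both are impossible. Hence $s\beta=\beta$, and $\pair{\beta}{\mu}=\pair{\beta}{s\mu}=1$.
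\end{proof}

In the second case we therefore have
\begin{equation}\label{eq:split}
D(\mu,\nu)=D_0\sqcup(\alpha^\vee+D_0),\qquad\text{where }D_0=D(s\mu,\nu)\text{ and }\pair{\alpha}{D_0}=0.
\end{equation}

\begin{Theorem}\label{thm:main}
Let $(a_\mu)$ and $(b_\nu)$ be minuscule families on $\OO$ and $\OO'$. For all $\mu\in\OO$, $\nu\in\OO'$ and $d\in Q^\vee$,
\[
a_\mu\star_d b_\nu=\begin{cases}
a_{\mu+d}\,b_{\nu+d}&\text{if }d\in D(\mu+d,\nu+d),\\
0&\text{otherwise.}
\end{cases}
\]
\end{Theorem}

\begin{proof}
Denote the left and right sides by $f(\mu,\nu,d)$ and $g(\mu,\nu,d)$. They agree when $d=0$. By Lemma \ref{lem:S}, both vanish unless $d\geq0$. For $d\geq0$ we use induction on $\pair{\rho}{\mu+\nu+3d}$, which is bounded below and changes by integers.

Let $d\geq0$ be nonzero, and put
\[
\mu'=\mu+d,\qquad\nu'=\nu+d,\qquad\xi=\mu'+\nu'.
\]
Since $\mu$ and $\nu$ have minimal norm in their cosets, we have $2(d,\mu)\geq-(d,d)$ and $2(d,\nu)\geq-(d,d)$. Therefore
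\[
(d,\xi)=2(d,d)+(d,\mu)+(d,\nu)\geq(d,d)>0.
\]
As $d\geq0$, it follows that $\xi$ is not antidominant. Let $\alpha$ be the first simple root with $\pair{\alpha}{\xi}>0$. If $(\mu',\nu')\in\OO\times\OO'$, this is the root used to define $S(\mu',\nu')$. Write $s=s_\alpha$, $\partial=\partial_\alpha$, and
\[
k=\pair{\alpha}{d},\qquad e=\pair{\alpha}{\mu},\qquad e'=\pair{\alpha}{\nu}.
\]
Then $2k+e+e'>0$, so $k\geq0$. The five cases below exhaust the possibilities. Every new triple that appears has a smaller value of the induction parameter. We use Lemma \ref{lem:ops} with its two factors in either order, including its classical case: $\partial(ab)=(\partial a)b$ when $\partial b=0$.

\emph{Case 1: $\pair{\alpha}{\xi}=1$.} Either $k=0$ and $\{e,e'\}=\{1,0\}$, or $k=1$ and $\{e,e'\}=\{-1,0\}$. Parts (1) and (2) of Lemma \ref{lem:ops}, respectively, give
\[
f(\mu,\nu,d)=\partial f(s\mu,s\nu,sd).
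\]
If $(\mu',\nu')\notin\OO\times\OO'$, then $g$ vanishes at both triples. Otherwise $D(\mu',\nu')=sD(s\mu',s\nu')$. Moreover, one of $\mu',\nu'$ pairs with $\alpha$ to $1$ and the other to $0$, so $\partial(a_{s\mu'}b_{s\nu'})=a_{\mu'}b_{\nu'}$. Thus $g(\mu,\nu,d)=\partial g(s\mu,s\nu,sd)$, and induction applies.

\emph{Case 2: $k=0$ and $e=e'=1$.} Here $a_\mu=\partial a_{s\mu}$ and $\partial b_\nu=0$. By Lemma \ref{lem:ops}(1),
\[
f(\mu,\nu,d)=\partial f(s\mu,\nu,d).
\]
Note that $s\mu+d=s\mu'$. If $(\mu',\nu')\notin\OO\times\OO'$, then $g$ vanishes at both triples. Otherwise \eqref{eq:split} shows that $d\in D(\mu',\nu')$ exactly when $d\in D(s\mu',\nu')$. Also $\partial(a_{s\mu'}b_{\nu'})=a_{\mu'}b_{\nu'}$. So $g$ satisfies the same recursion as $f$.

\emph{Case 3: $k=2$ and $e=e'=-1$.} By Lemma \ref{lem:ops}(3),
\[
f(\mu,\nu,d)=f(\mu+\alpha^\vee,\nu+\alpha^\vee,d-\alpha^\vee).
\]
The new triple has the same $\mu'$ and $\nu'$, and both of these pair with $\alpha$ to $1$. By \eqref{eq:split}, we have $d\in D(\mu',\nu')$ exactly when $d-\alpha^\vee\in D(\mu',\nu')$. So $g$ again satisfies the same recursion.

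\emph{Case 4: $k=1$ and $\{e,e'\}=\{-1,1\}$.} Suppose that $e=-1$ and $e'=1$; the other possibility is handled by exchanging the factors. Then $\pair{\alpha}{\nu'}=2$, so $\nu'\notin\OO'$ and $g(\mu,\nu,d)=0$. By Lemma \ref{lem:ops}(2) and induction,
\[
f(\mu,\nu,d)=\partial g(\mu+\alpha^\vee,\nu,d-\alpha^\vee).
\]
The value of $g$ on the right is either $0$ or $a_{\mu'}b_{\nu'-\alpha^\vee}$. Both $\mu'$ and $\nu'-\alpha^\vee$ pair with $\alpha$ to $0$, so $\partial$ annihilates this product. Hence $f(\mu,\nu,d)=0$.

\emph{Case 5: $k=1$ and $e,e'\geq0$; or $k=2$ and $(e,e')\neq(-1,-1)$; or $k\geq3$.} Parts (2), (3) and (4) of Lemma \ref{lem:ops}, respectively, give $f(\mu,\nu,d)=0$. Unless $(k,e,e')=(1,0,0)$, one of $\mu',\nu'$ pairs with $\alpha$ to at least $2$, and so $g(\mu,\nu,d)=0$. If $(k,e,e')=(1,0,0)$, then by \eqref{eq:split} every element of $D(\mu',\nu')$ pairs with $\alpha$ to $0$ or $2$. Thus $d\notin D(\mu',\nu')$, and $g(\mu,\nu,d)=0$ once more.
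\end{proof}

\subsection{321-Avoiding Permutations}\label{sec:321}

We return to type $A$, and regard vectors in $\{0,1\}^n$ as minuscule coweights. If $\eta$ and $\mu$ have the same number of ones, then $u=x_\eta^{-1}x_\mu$ sends the position of the $i$th one of $\mu$ to that of the $i$th one of $\eta$, and likewise for zeros. We have $\eta\preceq\mu$ exactly when $\mu$ arises from $\eta$ by moving ones to the right, that is, when $u(i)\leq i$ for all $i$ with $\mu_i=1$.

Every $321$-avoiding permutation $u$ satisfies $\sigma_u=\sigma_{\eta,\mu}$ for some $\eta\preceq\mu$. Indeed, such a $u$ is increasing both on $\{i:u(i)\leq i\}$ and on its complement; see \cite{BJS}. One may take $\mu$ to be the indicator vector of this set, and $\eta$ to be that of its image under $u$.

The \emph{bracket matching} of a word is obtained by reading $\bu$ as a left parenthesis and $\ci$ as a right parenthesis, ignoring the signs, and matching parentheses as usual. It is the unique diagram for that word with no backward strand.

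\begin{Lemma}\label{lem:bracket}
The set $S(\mu,\nu)$ consists of the roots $e_a-e_b$, where $\{a<b\}$ runs over the strands in the bracket matching of $t(\mu,\nu)$.
\end{Lemma}

\begin{proof}
The entry $\mu_i+\nu_i$ is $2$, $1$ or $0$ according as $t_i$ is $\bu$, a sign or $\ci$. If these entries weakly increase, then no $\bu$ precedes a $\ci$, and there are no strands. The first recursive case of Definition \ref{def:S} exchanges a sign with an adjacent $\bu$ or $\ci$, which carries the bracket matching along. The second replaces an adjacent pair $\bu\ci$ by two signs. This deletes that strand and preserves all the others. The lemma follows by induction.
\end{proof}

\begin{Theorem}\label{thm:321}
In the equivariant quantum cohomology ring of $Fl_n$,
\[
\sigma_{\eta,\mu}\star\sigma_{\eta',\nu}=\sum_M q^{d(M)}\,\sigma_{\eta,\,\mu+d(M)}\cdot\sigma_{\eta',\,\nu+d(M)},
\]
where $M$ runs over all diagrams for $t(\mu,\nu)$ and the products on the right are classical. Distinct diagrams have distinct degrees, and $M$ is the bracket matching of $t(\mu+d(M),\nu+d(M))$.
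\end{Theorem}

\begin{proof}
Let $M$ be a diagram for $t=t(\mu,\nu)$, and put $d=d(M)$. Exchanging the two letters of each backward strand turns $t$ into $t'=t(\mu+d,\nu+d)$. Now $M$ is a diagram for $t'$ with no backward strand, so it is the bracket matching of $t'$. In particular, $d$ determines $M$. By Lemma \ref{lem:bracket}, we also have $d\in D(\mu+d,\nu+d)$.

Conversely, suppose that $d\in D(\mu+d,\nu+d)$, and let $M$ be the bracket matching of $t'=t(\mu+d,\nu+d)$. Then $d$ is the sum of the roots of a subset of the strands of $M$. Exchanging the letters of those strands turns $t'$ into $t$. Hence $M$ is a diagram for $t$ whose backward strands form this subset, and $d(M)=d$.

The formula now follows from Theorem \ref{thm:main} and Lemma \ref{lem:family}.
\end{proof}

\begin{Corollary}\label{cor:grass}
Let $u$ and $v$ be Grassmannian permutations with descents $k\leq k'$. Every nonzero $q$-coefficient of $\sigma_u\star\sigma_v$ is the classical product of two explicit Schubert classes pulled back from a partial flag variety $Fl(k-j,k'+j;n)$, with $0\leq j\leq\min(k,n-k')$. Hence $\sigma_u\star\sigma_v$ is computed by the two-step puzzle rule of \cite{BKPT}, and equivariantly by that of \cite{Buch}.
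\end{Corollary}

\begin{proof}
We can write $\sigma_u=\sigma_{\eta,\mu}$ and $\sigma_v=\sigma_{\eta',\nu}$ with $\mu=0^k1^{n-k}$ and $\nu=0^{k'}1^{n-k'}$. The word $t$ consists of $k$ letters $\ci$, then $k'-k$ letters $+$, then $n-k'$ letters $\bu$. Its diagrams are
\[
M_j=\big\{\{k+1-i,\,k'+i\}:1\leq i\leq j\big\},\qquad 0\leq j\leq\min(k,n-k').
\]
For $d=d(M_j)$ we have
\[
\mu+d=0^{k-j}1^{k'-k+j}0^j1^{n-k'-j},\qquad
\nu+d=0^{k-j}1^j0^{k'-k+j}1^{n-k'-j}.
\]
In these vectors a zero is followed by a one only at positions $k-j$ and $k'+j$. By Lemma \ref{lem:family}, the permutations indexing $\sigma_{\eta,\mu+d}$ and $\sigma_{\eta',\nu+d}$ have no other descents, whenever these classes are nonzero.
\end{proof}

For $k=k'$, these are the two-step flag varieties that appear in \cite{BKT}.

\subsection{Clans}\label{sec:clans}

In this subsection cohomology is nonequivariant. Let $N=p+r$ with $p,r>0$. A \emph{$(p,r)$-clan} is a partial matching on $\{1,\dots,N\}$ whose unmatched vertices carry signs, the number of $+$'s minus the number of $-$'s being $p-r$. Clans $\gamma$ index the closures $Y_\gamma$ of the orbits of $GL_p\times GL_r$ on $Fl_N$. The clans without strands index the closed orbits.

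We follow \cite{CJW} in writing $\gamma\lessdot_i\gamma'$ for a covering relation of weak order with label $i$, the dense orbit being at the bottom. The set $\W(\gamma)$ consists of the products $s_{i_l}\cdots s_{i_1}$ over all saturated chains from the bottom to $\gamma$, where $i_1,\dots,i_l$ are the successive labels. We need three known facts.
\begin{enumerate}
\item[(a)] We have $\gamma\lessdot_i\gamma'$ if $\gamma'$ arises from $\gamma$ by shortening a strand through the exchange of an endpoint and a sign in positions $i,i+1$. The same holds if $\gamma'$ arises by replacing the strand $\{i,i+1\}$ with opposite signs \cite{CJW}.
\item[(b)] If $\gamma\lessdot_i\gamma'$, then $\partial_i[Y_{\gamma'}]=[Y_\gamma]$. Moreover, $[Y_\gamma]=\sum_{w\in\W(\gamma)}\sigma_{w^{-1}}$ \cite{Brion,Wyser}.
\item[(c)] The inverses of the elements of $\W(\gamma)$ are exactly the outputs of Algorithm \ref{alg}, run on the strands and signs of $\gamma$ with no free letters. This is the theorem on clans in \cite{CJW}.
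\end{enumerate}

Call a word \emph{balanced} if its bracket matching has no free letter. The strands and signs of a balanced word $t$ form a clan $\gamma(t)$. The following proposition is due to Wyser \cite{Wyser}. We include a proof in our conventions.

\begin{Proposition}\label{prop:wyser}
If $t=t(\mu,\nu)$ is balanced, then $\sigma_{x_\mu}\sigma_{x_\nu}=[Y_{\gamma(t)}]$.
\end{Proposition}

\begin{proof}
Let $\mu$ and $\nu$ have $p$ and $r$ ones. Since $t$ is balanced, its length is $N=p+r$. We use induction on the total length of the strands.

Suppose that there are no strands. Choose complementary subspaces $E,E'\subset\mathbb{C}^N$ of codimensions $p$ and $r$. The class $\sigma_{x_\mu}$ is that of the Schubert variety
\[
\{F_\bullet:\operatorname{rank}(F_i\to\mathbb{C}^N/E)\leq\mu_1+\dots+\mu_i\text{ for all }i\}.
\]
The class $\sigma_{x_\nu}$ has the same description in terms of $E'$. The pair $(E,E')$ is in general position, so the product is the class of the intersection. Since $\mu_i+\nu_i=1$ for all $i$, every flag in the intersection satisfies $F_i=(F_i\cap E)\oplus(F_i\cap E')$, with summands of the prescribed dimensions. The intersection is therefore the closed orbit of $\gamma(t)$.

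Otherwise, let $i$ be the left endpoint of an innermost strand. If $t_{i+1}$ is a sign, put $(\bar\mu,\bar\nu)=(s_i\mu,s_i\nu)$. If $t_{i+1}=\ci$, put $(\bar\mu,\bar\nu)=(s_i\mu,\nu)$. In both cases $\bar t=t(\bar\mu,\bar\nu)$ is balanced, and $\gamma(t)\lessdot_i\gamma(\bar t)$ by (a). Lemma \ref{lem:family} gives $\partial_i(\sigma_{x_{\bar\mu}}\sigma_{x_{\bar\nu}})=\sigma_{x_\mu}\sigma_{x_\nu}$. We conclude by (b) and induction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rule}]
Apply Theorem \ref{thm:321} with $\eta$ and $\eta'$ dominant. Algorithm \ref{alg} depends only on the strands, the signs and the free letters, and none of these changes when backward strands are reversed. It therefore suffices to prove the following classical statement: if $M$ is the bracket matching of $t=t(\mu,\nu)$, then
\begin{equation}\label{eq:classical}
\sigma_{x_\mu}\sigma_{x_\nu}=\begin{cases}\sum_{z\in\A(M)}\sigma_z&\text{if $M$ is pure,}\\0&\text{otherwise.}\end{cases}
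\end{equation}

We pad the word, following \cite{PW}. Suppose that $M$ has $m$ free $\ci$'s and $m'$ free $\bu$'s. The word $\hat t=\bu^m\,t\,\ci^{m'}$ is balanced of length $N=m+n+m'$. For $z\in S_n$, let $\hat z\in S_N$ fix the first $m$ and the last $m'$ positions, and satisfy $\hat z(m+i)=m+z(i)$ for $1\leq i\leq n$. The two permutations encoded by $\hat t$ are $\hat x_\mu$ and $\hat x_\nu$.

Schubert polynomials are unchanged when fixed points are appended. In addition, $\mathfrak{S}_y(0,X_1,X_2,\dots)$ equals $\mathfrak{S}_z(X_1,X_2,\dots)$ if $y=1\times z$, and vanishes if $y(1)\neq1$. Hence the coefficient of $\sigma_z$ in $\sigma_{x_\mu}\sigma_{x_\nu}$ equals that of $\sigma_{\hat z}$ in $\sigma_{\hat x_\mu}\sigma_{\hat x_\nu}$. By Proposition \ref{prop:wyser}, (b) and (c), this coefficient is $1$ if Algorithm \ref{alg} can produce $\hat z$ from $\hat t$, and is $0$ otherwise.

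Step $i$ of the algorithm for $\hat t$ assigns the values $i$ and $N+1-i$. If $m>0$, the condition $\hat z(1)=1$ forces the first step to remove the strand that begins at position $1$. This gives the value $N$ to the rightmost free $\ci$ of $t$. If also $m'>0$, that contradicts $\hat z(N)=N$. So the product vanishes when $M$ is not pure.

Suppose that $m'=0$. The conditions $\hat z(i)=i$ for $i\leq m$ say that the first $m$ steps remove the added strands, from the outermost inward. These steps are permitted. They give the $m$ largest values to the free $\ci$'s of $t$, increasing from left to right. After subtracting $m$ from all values, the remaining steps are exactly the remaining steps of Algorithm \ref{alg} for $M$.

Suppose that $m=0$. The conditions $\hat z(i)=i$ for $i>n$ say that the first $m'$ steps remove the added strands, again from the outermost inward. They give the values $1,\dots,m'$ to the free $\bu$'s of $t$ from left to right, and the remaining steps are those of Algorithm \ref{alg} for $M$. This proves \eqref{eq:classical}.
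\end{proof}

In other Lie types, Theorem \ref{thm:main} likewise reduces the invariants to chains in weak order. We use Brion's formula \cite{Brion}: if $Y\subseteq G/B$ is an orbit closure of a connected spherical subgroup, then
\[
[Y]=\sum_{w\in\W(Y)}2^{n(Y,w)}\sigma_{w^{-1}},
\]
where $n(Y,w)$ is the number of double edges in any weak order chain corresponding to $w$.

\begin{Corollary}\label{cor:alltypes}
Let $G$ be of any type, and let $\mu\in\OO$ and $\nu\in\OO'$. Every nonzero class $\sigma_{x_\mu}\star_d\sigma_{x_\nu}$ is the class of a single orbit closure of a spherical subgroup. In particular, every nonzero invariant $N_{x_\mu,x_\nu}^{w,d}$ is a power of $2$.
\end{Corollary}

\begin{proof}
By Theorem \ref{thm:main}, the class equals $\sigma_{x_{\mu+d}}\sigma_{x_{\nu+d}}$. This is the class of a Richardson variety $Y$, which is irreducible. The two Schubert varieties defining $Y$ are stable under parabolic subgroups $P$ and $P'$ in general position, each of which is cominuscule or equal to $G$. The variety $G/P\times G/P'$ is spherical \cite{Littelmann}, and its open orbit is $G/(P\cap P')$. So the connected group $P\cap P'$ has finitely many orbits on $G/B$. It stabilizes $Y$, which is therefore an orbit closure. Brion's formula gives the last assertion.
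\end{proof}

\begin{Remark}
Theorem \ref{thm:321} holds equivariantly, and for dominant $\eta,\eta'$ each of its terms is a classical product of two inverse Grassmannian classes. Inserting the Graham-positive rule of \cite{CFXY} for these products gives a Graham-positive rule for all equivariant Gromov--Witten invariants $N_{x_\mu,x_\nu}^{w,d}$ of $Fl_n$.
\end{Remark}

\end{document}
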